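\documentclass[a4paper,11pt,reqno]{article}
\usepackage[hmargin=3cm,vmargin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ao}{\mathfrak a}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dG}{{\rm d}\Gamma}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\sF}{\mathsf F}
\newcommand{\eps}{\varepsilon}
\newcommand{\hg}{\widehat g}
\newcommand{\bn}{\bar n}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the Lee--Huang--Yang lower bound\\ on the free energy of dilute Bose gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

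\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the second order lower bound on the free energy of a dilute Bose gas at low temperatures, due to Haberberger, Hainzl, Nam, Seiringer and Triay, with an improved exponent. The short-range correlations are handled by completing two squares. The resulting operator inequality yields both the condensation estimate and the Bogoliubov Hamiltonian.
\end{abstract}

\section{Introduction}

Building on Bogoliubov's theory \cite{Bog}, Lee, Huang and Yang \cite{LHY} predicted that a dilute Bose gas of density $\rho$ and scattering length $\ao$ has the ground state energy density
\begin{equation}\label{eq:LHY}
4\pi\ao\rho^2\Big(1+\frac{128}{15\sqrt\pi}\sqrt{\rho\ao^3}\Big),
\end{equation}
and that its excitations behave as independent bosons with dispersion $\sqrt{p^4+16\pi\rho\ao p^2}$. The first term of \eqref{eq:LHY} was established by Dyson \cite{Dy} and Lieb--Yngvason \cite{LY}. The second is due to Yau--Yin \cite{YY} as an upper bound and to Fournais--Solovej \cite{FS1,FS2} as a lower bound.

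At temperatures $T\sim\rho\ao$, the excitations contribute to the free energy at the order of the second term. The corresponding lower bound was proved by Haberberger, Hainzl, Nam, Seiringer and Triay \cite{HHNST}, and a matching upper bound in \cite{HHST}. The proof in \cite{HHNST} conjugates the Hamiltonian on Neumann boxes with quadratic and cubic unitary transformations, in the manner of \cite{BBCS}. Fournais, Junge, Girardot, Morin, Olivieri and Triay \cite{FJGMOT} found a shorter proof, which also covers hard cores and is the simplest one known to us. It renormalizes the potential, localizes and symmetrizes the cubic term, makes a $c$-number substitution, and then extracts the contribution of the cubic term using the diagonalized quadratic Hamiltonian. Both proofs start from the a-priori estimates of \cite{LY,LSe}.

The purpose of this paper is to give a more elementary argument. It uses no cubic transformation and no $c$-number substitution. The cubic terms that survive are estimated by one application of the Cauchy--Schwarz inequality, and no earlier result on the energy or on condensation is needed.

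\subsection{Main result}

Throughout, $V\in L^1(\R^3)$ is non-negative, radial and non-increasing, is supported in $\{|x|\le R\}$, and has scattering length $\ao>0$. On $L^2_s(\Lambda_L^N)$, with $\Lambda_L=[0,L]^3$ and Neumann boundary conditions, let
\[
H_N=\sum_{i=1}^N-\Delta_{x_i}+\sum_{i<j}V(x_i-x_j).
\]
The free energy density is
\[
f(\rho,T)=\lim_{\substack{N\to\infty\\ N/L^3\to\rho}}-\frac{T}{L^3}\log\tr e^{-H_N/T},
\]
and $f(\rho,0)$ is the ground state energy density. The limit exists and does not depend on the sequence \cite{Ru}.

\begin{theorem}\label{thm:main}
Let $\nu=1/500$. If $\rho\ao^3$ is small enough and $0\le T\le\rho\ao(\rho\ao^3)^{-\nu}$, then
\begin{align}
f(\rho,T)&\ge4\pi\ao\rho^2\Big(1+\frac{128}{15\sqrt\pi}\sqrt{\rho\ao^3}\Big)+\frac{T^{5/2}}{(2\pi)^3}\int_{\R^3}\log\Big(1-e^{-\sqrt{p^4+\frac{16\pi\rho\ao}{T}p^2}}\Big)\dd p\nonumber\\
&\quad-C(\rho\ao)^{5/2}(\rho\ao^3)^{\nu}.\label{eq:main}
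\end{align}
The constant $C$ depends only on $R/\ao$ and $\|V\|_1/\ao$.
\end{theorem}

We add two comments.

\begin{itemize}
\item[\bf 1.] The statement becomes weaker when $\nu$ decreases. It therefore contains \cite[Theorem 1.1]{HHNST}, which has the same hypotheses and $\nu=1/5000$. We have not optimized $\nu$.
\item[\bf 2.] Monotonicity of $V$ is used only in \eqref{eq:gsV}. Integrability is needed in Section~\ref{sec:small}, so the hard-core case of \cite{FJGMOT} is not covered here.
\end{itemize}

\subsection{Outline of the proof}

\noindent{\bf Detailed setting.} As in \cite{HHNST,FJGMOT}, we work on Neumann boxes whose side $\ell$ slightly exceeds the healing length. All parameters will be powers of one large number $\lambda$. We set
\begin{equation}\label{eq:par}
\lambda=(\rho\ao^3)^{-6\nu},\qquad \ell=\sqrt{\frac{\lambda}{\rho\ao}},\qquad \alpha=\frac\ao\ell,\qquad \bn=\rho\ell^3,\qquad \tau=T\ell^2,
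\end{equation}
so that
\begin{equation}\label{eq:sizes}
\alpha\bn=\lambda,\qquad \lambda^{43}\le\bn\le\lambda^{44},\qquad \tau\le\lambda^{7/6}.
\end{equation}
After rescaling to $\Lambda=[0,1]^3$, the Hamiltonian of $n$ particles in such a box is $\ell^{-2}H_{n,\ell}$, where
\[
H_{n,\ell}=\cK+\cV=\sum_{i=1}^n-\Delta_{x_i}+\sum_{i<j}V_\ell(x_i-x_j),\qquad V_\ell(x)=\ell^2V(\ell x).
\]
For $\tau>0$ we write $\sF(A)=-\tau\log\tr e^{-A/\tau}$ and
\[
\phi(\gamma)=\frac{2\sqrt2}{15\pi^2}\gamma^{5/2}+\Theta(\gamma),\qquad
\Theta(\gamma)=\frac{\tau}{(2\pi)^3}\int_{\R^3}\log\Big(1-e^{-\sqrt{p^4+2\gamma p^2}/\tau}\Big)\dd p.
\]

\begin{theorem}[Free energy on small boxes]\label{thm:box}
For $\lambda$ large enough, $0<\tau\le\lambda^{7/6}$ and $0\le n\le4\bn$,
\[
\sF(H_{n,\ell})\ge4\pi\alpha n^2+\phi(8\pi\alpha n)-C\lambda^{7/3}.
\]
\end{theorem}

\noindent{\bf Two squares.} Let $\omega$ be the scattering solution of $V_\ell$. When $x$ and $y$ are within the range of the potential, one expects $a_xa_y\approx(1-\omega(x-y))\Phi(x)$, where $\Phi(x)$ annihilates a pair of slow particles. We take for $\Phi(x)$ the square of the field, restricted to momenta $|p|\le K$ and linearized around the condensate. Completing the square in $\cV$ leaves a term that is linear in $a_y$. We complete a second square between this term and the kinetic energy of the momenta $|p|>K$. The outcome is Lemma~\ref{lem:squares}, whose right side involves only finitely many modes and number operators. We use it twice: with no low modes at all it gives condensation, and with $K=\lambda^{3/2}$ it gives the Bogoliubov Hamiltonian.

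\medskip
\noindent{\bf Entropy of the high momenta.} We do not determine the spectrum above $K$. It is enough to retain an energy of order $K\gg\tau$ for each fast particle, together with a tiny fraction of the kinetic energy. The contribution of these modes to the free energy is then negligible.

\medskip
\noindent{\bf Origin of the ideas.} Completing the square in the potential energy goes back to \cite{BFS,FS1}; see also \cite{NNRT}. Squares involving cubic operators appear in \cite{FS1,FGJMO}. The closest relative of Lemma~\ref{lem:squares} is the work of Brooks \cite{Br} on the torus (see also \cite{BBCO}). He corrects $a_p$ by a cubic operator acting on pairs of one condensed and one slow particle, using a Feshbach--Schur map. Our contribution is to replace that map by the explicit local field $\Phi(x)$. This needs no translation invariance and reduces the whole effect of the boundary to one pointwise bound, Lemma~\ref{lem:kernel}. The mirror kernels are taken from \cite{HHNST}. Deducing condensation from smaller boxes follows \cite{Fo,CLN,Ju}, and the use of cubes of different sizes for this purpose is due to Junge \cite{Ju}. The localization in the number of excitations is that of \cite{LSo,LNSS}. We prove each of these ingredients in the form in which it is used.

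\medskip
\noindent{\bf Organization of the proof.} Sections~\ref{sec:prelim} and~\ref{sec:mirror} contain the preliminaries and the pointwise bound. The two squares are completed in Section~\ref{sec:squares}. States with few excitations are treated in Section~\ref{sec:bog}, and the a-priori estimate for the other states is derived in Section~\ref{sec:apriori}. Theorems~\ref{thm:box} and~\ref{thm:main} are proved in Sections~\ref{sec:small} and~\ref{sec:thermo}.

\medskip
\noindent{\bf Notation.} Constants $C$, and the meaning of ``large enough'', depend only on $R/\ao$ and $\|V\|_1/\ao$. Operator inequalities are inequalities of quadratic forms, and $\re A=(A+A^*)/2$. In Sections~\ref{sec:prelim}--\ref{sec:squares}, $\ell$ is \emph{any} length for which $\alpha=\ao/\ell$ is small enough. From Section~\ref{sec:bog} on, it is given by \eqref{eq:par}.

\section{Preliminaries}\label{sec:prelim}

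\subsection{The Scattering Solution}

There is a radial function $0\le\omega\le1$ on $\R^3$, vanishing at infinity, such that
\begin{equation}\label{eq:scat}
-2\Delta\omega=g:=V_\ell(1-\omega),\qquad\int_{\R^3}g=8\pi\alpha,
\end{equation}
see \cite[Appendix C]{LSSY}. The last identity defines the scattering length. Thus $\omega=(8\pi|\cdot|)^{-1}*g$. We have $0\le g\le V_\ell$ and $\|V_\ell\|_1\le C\alpha$, and $g$ is supported in the ball of radius $R_\ell=R/\ell\le C\alpha$. Since $g$ is radial, $\hg(p)=\int g(x)e^{-ip\cdot x}\dd x$ is real and satisfies
\begin{equation}\label{eq:ghat}
|\hg(p)|\le8\pi\alpha,\qquad|\hg(p)-8\pi\alpha|\le C\alpha^3p^2.
\end{equation}

\subsection{Second Quantization}

For $p\in\pi\N_0^3$, let $u_p$ be the normalized Neumann eigenfunction proportional to $\prod_j\cos(p_jx_j)$. Then $u_0=1$ and $u_p^2\le8$. Let $P=|u_0\rangle\langle u_0|$ and $Q=1-P$. We use the standard notation $a(\cdot)$, $a_x$, $\dG(\cdot)$, and put $a_p=a(u_p)$, $\cN_0=a_0^*a_0$ and $\cN_+=\dG(Q)$. Given $K\ge3$, we split the momenta into
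\[
\cL=\{p:0<|p|\le K\},\qquad\cL_0=\cL\cup\{0\},\qquad\cH=\{p:|p|>K\}.
\]
The operators $\cN_\cL$ and $\cN_\cH$ count the particles with momenta in $\cL$ and $\cH$. On the $n$-particle space, $\cN_0=n-\cN_+$, and hence
\begin{equation}\label{eq:N0}
\cN_0(\cN_0-1)\ge n^2-2n\cN_+-n.
\end{equation}

Erasing the occupation number of $u_0$ defines an isometry $U$ from $L^2_s(\Lambda^n)$ into the Fock space $\cF_+$ over $u_0^\perp$ \cite{LNSS}. It intertwines the operators $a_p^*a_p$ with $p\ne0$, and
\begin{equation}\label{eq:U}
\langle\Psi,a_p^*a_p^*a_0a_0\Psi\rangle=\big\langle U\Psi,a_p^*a_p^*\sqrt{(n-\cN_+)(n-\cN_+-1)}\,U\Psi\big\rangle .
\end{equation}

The form domain of $H_{n,\ell}$ consists of the symmetric $\Psi\in H^1(\Lambda^n)$ with $\int\cV|\Psi|^2<\infty$. Symmetric cosine polynomials are a form core. Indeed, truncation reduces the claim to bounded $\Psi$. The Fej\'er means of such a $\Psi$ are uniformly bounded and converge in $H^1$, so dominated convergence applies to the potential energy along a subsequence.

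\section{Mirror Kernels and the Boundary}\label{sec:mirror}

Let $\sigma$ run over the group generated by the reflections in the faces of $\Lambda$. The cubes $\sigma\Lambda$ tile $\R^3$, and $u_p\circ\sigma=u_p$. For radial $F\in L^1(\R^3)$ and $x,y\in\Lambda$, define $F^s(x,y)=\sum_\sigma F(x-\sigma y)$. Since $u_p$ is a combination of plane waves with momenta of length $|p|$,
\begin{equation}\label{eq:diag}
\int_\Lambda F^s(x,y)u_p(y)\dd y=\int_{\R^3}F(x-y)u_p(y)\dd y=\widehat F(p)u_p(x).
\end{equation}
We have $|x-\sigma y|\ge|x-y|$, and a ball of radius $R_\ell<1/2$ meets at most eight tiles. As $V_\ell$ is non-increasing, it follows that
\begin{equation}\label{eq:gsV}
0\le g^s(x,y)\le8V_\ell(x-y).
\end{equation}
The two squares in the next section will produce the coefficients
\[
h(x)=\int_\Lambda\frac{g^s(x,y)^2}{V_\ell(x-y)}\dd y,\qquad k_p=\frac{\hg(p)^2}{4(p^2-K)}\quad(p\in\cH),
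\]
where $0/0=0$. Note that $p^2-K\ge p^2/2$ on $\cH$.

\begin{lemma}[Boundary effects]\label{lem:kernel}
For $K\ge3$ there is a bounded function $r$ on $\Lambda$ such that
\begin{equation}\label{eq:kernel}
\frac12h(x)+\sum_{p\in\cH}k_pu_p(x)^2\le4\pi\alpha+r(x)
\end{equation}
and
\begin{equation}\label{eq:r}
\int_\Lambda r\le C\alpha^2|\log\alpha|-\sum_{p\in\cL}\frac{\hg(p)^2}{4(p^2+1)},\qquad\|r\|_1\le C\alpha^2(|\log\alpha|+K).
\end{equation}
\end{lemma}

\begin{proof}
Let $d(x)={\rm dist}(x,\partial\Lambda)$. If $d(x)>R_\ell$, then $g^s(x,y)=g(x-y)$, and so $h(x)=\int g(1-\omega)$. Otherwise $h(x)\le C\alpha$ by \eqref{eq:gsV}. In both cases
\begin{equation}\label{eq:h}
\frac12h(x)\le4\pi\alpha-\frac12\int g\omega+\frac{C\alpha^2}{\alpha+d(x)}.
\end{equation}

Next let $F=g*G*g$ with $G(y)=e^{-|y|}/(4\pi|y|)$. Since $0\le G*g\le2\omega\le2$, the function $F$ is continuous, with $F(0)\le2\int g\omega$ and $0\le F\le16\pi\alpha$. For $|y|>4R_\ell$, the support of $g$ gives $F(y)\le C\alpha^2G(y)$. Hence $F(y)\le C\alpha^2e^{-|y|}/(\alpha+|y|)$ for all $y$. By \eqref{eq:diag}, the continuous kernel $F^s$ has the eigenvalues $\hg(p)^2/(p^2+1)\ge0$. Mercer's theorem therefore gives
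\begin{equation}\label{eq:S}
\sum_p\frac{\hg(p)^2}{4(p^2+1)}u_p(x)^2=\frac14\sum_\sigma F(x-\sigma x)\le\frac12\int g\omega+\frac{C\alpha^2}{\alpha+d(x)},
\end{equation}
because there is one point $\sigma x$ in each tile and $|x-\sigma x|\ge d(x)$ for $\sigma\ne{\rm id}$. Finally,
\[
\sum_{p\in\cH}\Big(k_p-\frac{\hg(p)^2}{4(p^2+1)}\Big)u_p(x)^2\le C\alpha^2\sum_{p\in\cH}\frac K{p^4}\le C\alpha^2.
\]
Adding this to \eqref{eq:h} and \eqref{eq:S}, we obtain \eqref{eq:kernel} with
\[
r(x)=\frac{C\alpha^2}{\alpha+d(x)}-\sum_{p\in\cL}\frac{\hg(p)^2}{4(p^2+1)}u_p(x)^2 .
\]
The bounds \eqref{eq:r} follow by integration.
\end{proof}

\section{The Two Squares}\label{sec:squares}

Set $\Phi_0=a_0a_0$ and $\Phi_q=2a_0a_q$ for $q\in\cL$. We define
\[
\Phi(x)=\sum_{q\in\cL_0}u_q(x)\Phi_q,\qquad X_p=\int_\Lambda u_p(x)a_x^*\Phi(x)\dd x=\sum_{q\in\cL_0}a^*(u_pu_q)\Phi_q .
\]
The following inequality is the core of the proof. It holds on the whole $n$-particle space.

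\begin{lemma}\label{lem:squares}
For all $n\ge0$ and $K\ge3$,
\begin{align}
H_{n,\ell}&\ge4\pi\alpha\,\cN_0(\cN_0-1)+K\cN_\cH+\sum_{p\in\cL}\Big(p^2a_p^*a_p+\hg(p)\re a_p^*X_p\Big)\nonumber\\
&\quad-\int_\Lambda r(x)\Phi(x)^*\Phi(x)\dd x-\frac{C\alpha^2n}{K^2}\big(n+|\cL|\,\cN_+\big)\cN_+.\label{eq:squares}
\end{align}
\end{lemma}

\begin{proof}
The right side is a bounded operator, so it suffices to test the inequality on a symmetric cosine polynomial $\Psi$.

\medskip
\noindent{\bf The first square.} Expanding $V_\ell\,\|a_xa_y\Psi-(g^s/V_\ell)\Phi(x)\Psi\|^2\ge0$ gives
\[
V_\ell(x-y)\|a_xa_y\Psi\|^2\ge2g^s(x,y)\re\langle a_xa_y\Psi,\Phi(x)\Psi\rangle-\frac{g^s(x,y)^2}{V_\ell(x-y)}\|\Phi(x)\Psi\|^2 .
\]
By \eqref{eq:gsV}, this also holds where $V_\ell(x-y)=0$. By \eqref{eq:diag}, we have $\int g^s(x,y)a_y\Psi\dd y=\sum_p\hg(p)u_p(x)a_p\Psi$, a finite sum. Integrating over $x$ and $y$, we find
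\begin{equation}\label{eq:first}
\langle\Psi,\cV\Psi\rangle\ge\sum_p\hg(p)\re\langle a_p\Psi,X_p\Psi\rangle-\frac12\int_\Lambda h(x)\|\Phi(x)\Psi\|^2\dd x.
\end{equation}

\medskip
\noindent{\bf The second square.} For $p\in\cH$,
\begin{equation}\label{eq:second}
(p^2-K)\|a_p\Psi\|^2+\hg(p)\re\langle a_p\Psi,X_p\Psi\rangle\ge-k_p\|X_p\Psi\|^2 .
\end{equation}
The commutation relations give
\begin{equation}\label{eq:normal}
\|X_p\Psi\|^2=\int_\Lambda u_p(x)^2\|\Phi(x)\Psi\|^2\dd x+\sum_{q,q'\in\cL_0}\big\langle a(u_pu_{q'})\Phi_q\Psi,\,a(u_pu_q)\Phi_{q'}\Psi\big\rangle .
\end{equation}
For $q\in\cL_0$, the one-body operator $\sum_{p\in\cH}|u_pu_q\rangle\langle u_pu_q|$ lies between $0$ and $\|u_q\|_\infty^2\le8$. It annihilates $u_0$, because $q\notin\cH$. It is therefore at most $8Q$, that is,
\[
\sum_{p\in\cH}a^*(u_pu_q)a(u_pu_q)\le8\cN_+ .
\]
Now multiply the double sum in \eqref{eq:normal} by $k_p\le C\alpha^2K^{-2}$ and sum over $p\in\cH$. By the Cauchy--Schwarz inequality, the result is at most
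\begin{equation}\label{eq:three}
\frac{C\alpha^2}{K^2}\Big(\sum_{q\in\cL_0}\|\cN_+^{1/2}\Phi_q\Psi\|\Big)^2\le\frac{C\alpha^2}{K^2}\big\langle\Psi,\big(n^2\cN_++n|\cL|\,\cN_+^2\big)\Psi\big\rangle .
\end{equation}
Here we used $\sum_{q\in\cL}\|\cN_+^{1/2}a_0a_q\Psi\|^2\le n\|\cN_+\Psi\|^2$. This accounts for the last term of \eqref{eq:squares}.

\medskip
\noindent{\bf Conclusion.} Add $\langle\Psi,\cK\Psi\rangle=\sum_pp^2\|a_p\Psi\|^2$ to \eqref{eq:first}, and insert \eqref{eq:second}--\eqref{eq:three}. The total coefficient of $-\|\Phi(x)\Psi\|^2$ is the left side of \eqref{eq:kernel}, which is at most $4\pi\alpha+r(x)$. It remains to combine the constant $4\pi\alpha$ with the term $p=0$ in \eqref{eq:first}. We have
\[
a_0^*X_0=\cN_0(\cN_0-1)+2\cN_0\cN_\cL,\qquad\int_\Lambda\Phi(x)^*\Phi(x)\dd x=\cN_0(\cN_0-1)+4\cN_0\cN_\cL .
\]
Hence $8\pi\alpha\,a_0^*X_0-4\pi\alpha\int\Phi^*\Phi=4\pi\alpha\,\cN_0(\cN_0-1)$, and \eqref{eq:squares} follows.
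\end{proof}

\section{The Bogoliubov Hamiltonian}\label{sec:bog}

From now on, \eqref{eq:par} and \eqref{eq:sizes} are in force and $\lambda$ is large. We choose
\[
K=\lambda^{3/2},\qquad M=\lambda^{-13}\bn,
\]
so that $|\cL|\le C\lambda^{9/2}$. For $0\le n\le4\bn$ we write
\[
\gamma=8\pi\alpha n\le32\pi\lambda,\qquad e(t)=\sqrt{t^2+2\gamma t},\qquad E_n=4\pi\alpha n^2+\frac{2\sqrt2}{15\pi^2}\gamma^{5/2}.
\]

\begin{lemma}\label{lem:bog}
Let $0\le n\le4\bn$. There are $\lambda^{-1}\le\eps\le C\lambda^{-1}$ and a unitary $W$ on $\cF_+$, acting only on the modes in $\cL$, such that with $b_p=W^*a_pW$,
\[
H_{n,\ell}\ge E_n-C\lambda^2\log\lambda+U^*\Big((1-\eps)\sum_{p\in\cL}e(p^2)b_p^*b_p+\frac K2\cN_\cH\Big)U
\]
on the subspace $\{\cN_+\le M\}$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a normalized vector in this subspace. We write $\langle\cdot\rangle$ for expectations in $\Psi$, put $\xi=U\Psi$, and go through the terms of \eqref{eq:squares}.

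\medskip
\noindent{\bf The first and the last term.} By \eqref{eq:N0}, the first term is at least $4\pi\alpha n^2-\gamma\cN_+-\gamma/2$. Since $|\cL|M\le C\bn$, the last one is at least $-C\lambda^2K^{-2}\cN_+=-C\lambda^{-1}\cN_+$.

\medskip
\noindent{\bf The sum over $\cL$.} For $p,q\in\cL$ we have $u_pu_q=\delta_{pq}u_0+Q(u_pu_q)$. Therefore
\begin{equation}\label{eq:aX}
a_p^*X_p=a_p^*a_p^*a_0a_0+2\cN_0a_p^*a_p+2\sum_{q\in\cL}a_p^*a^*\big(Q(u_pu_q)\big)a_0a_q .
\end{equation}
By the Cauchy--Schwarz inequality, the total contribution of the last sum is bounded in absolute value by
\[
C\alpha\sqrt{M\bn}\sum_{p,q\in\cL}\|a_p\Psi\|\,\|a_q\Psi\|\le C\alpha\sqrt{M\bn}\,|\cL|\,\langle\cN_+\rangle\le C\lambda^{-1}\langle\cN_+\rangle .
\]
By \eqref{eq:ghat}, for $p\in\cL$ and $|s-n|\le M+1$,
\begin{equation}\label{eq:coef}
|\hg(p)s-\gamma|\le C\alpha M+C\bn\alpha^3K^2\le C\lambda^{-12}.
\end{equation}
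We apply this with $s=n-\cN_+$ and, after using \eqref{eq:U}, with $s=\sqrt{(n-\cN_+)(n-\cN_+-1)}$. It shows that the first two terms of \eqref{eq:aX} contribute
\[
\gamma\sum_{p\in\cL}\big\langle\xi,\big(\re a_p^*a_p^*+2a_p^*a_p\big)\xi\big\rangle,
\]
up to an error $C\lambda^{-12}\sum_{p\in\cL}\|a_p^*\xi\|^2\le C\lambda^{-12}\langle\cN_+\rangle+C$.

\medskip
\noindent{\bf The term with $r$.} Uniformly in $x$, we have
\[
\|\Phi(x)\Psi-a_0a_0\Psi\|=2\Big\|a_0\,a\Big(\sum_{q\in\cL}u_q(x)u_q\Big)\Psi\Big\|\le C\sqrt{\bn|\cL|M}\le C\lambda^{-4}\bn .
\]
Moreover, $\|a_0a_0\Psi\|$ differs from $n$ by at most $M+1$. Hence $\big|\|\Phi(x)\Psi\|^2-n^2\big|\le C\lambda^{-4}\bn^2$. By \eqref{eq:r}, and \eqref{eq:coef} with $s=n$,
\[
\int_\Lambda r(x)\|\Phi(x)\Psi\|^2\dd x\le n^2\int_\Lambda r+C\lambda^{-4}\bn^2\|r\|_1\le-\sum_{p\in\cL}\frac{\gamma^2}{4(p^2+1)}+C\lambda^2\log\lambda .
\]

\medskip
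\noindent{\bf Diagonalization.} We collect the errors proportional to $\cN_+$ into $\eps\cN_+$ with $\eps=C\lambda^{-1}$, and put $t_p=p^2-\eps$. Since $K-\gamma-\eps\ge K/2$, we have shown that
\begin{align*}
\langle H_{n,\ell}\rangle&\ge4\pi\alpha n^2-C\lambda^2\log\lambda+\frac K2\langle\cN_\cH\rangle\\
&\quad+\sum_{p\in\cL}\Big\langle\xi,\Big((t_p+\gamma)a_p^*a_p+\frac\gamma2(a_p^*a_p^*+a_pa_p)+\frac{\gamma^2}{4(p^2+1)}\Big)\xi\Big\rangle .
\end{align*}
After the usual one-mode Bogoliubov transformation, the operator in the second line equals
\[
e(t_p)b_p^*b_p+\frac12D(t_p)-\frac{\gamma^2}4\Big(\frac1{t_p}-\frac1{p^2+1}\Big),\qquad D(t):=e(t)-t-\gamma+\frac{\gamma^2}{2t}.
\]
Here $e(t_p)\ge(1-\eps)e(p^2)$. The third term is $O(\gamma^2p^{-4})$, so its sum is $O(\lambda^2)$. From $t\le e(t)\le t+\gamma$ and
\[
D(t)=\frac{\gamma^2}{2t}-\frac{\gamma^2}{t+\gamma+e(t)},\qquad D'(t)=\frac{\gamma^2}{e(t)(t+\gamma+e(t))}-\frac{\gamma^2}{2t^2},
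\]
we see that $D$ is non-increasing and that $0\le D(t)\le\min\{\gamma^2/t,\gamma^3/t^2\}$. Thus $D(t_p)\ge D(k^2)$ for all $k\in p+[0,\pi)^3$. These cubes cover the set $\{k\in\R_+^3:|k|\le K\}\setminus[0,\pi)^3$, and therefore
\[
\frac12\sum_{p\in\cL}D(t_p)\ge\frac1{2\pi^3}\int_{\R_+^3}D(k^2)\dd k-C\gamma^2-\frac{C\gamma^3}K\ge\frac{2\sqrt2}{15\pi^2}\gamma^{5/2}-C\lambda^2 .
\]
In the last step we used $\int_0^\infty\big(s^3\sqrt{s^2+2}-s^4-s^2+\frac12\big)\dd s=8\sqrt2/15$.
\end{proof}

\section{An A-Priori Estimate}\label{sec:apriori}

States with many excitations are controlled by the following bound.

\begin{lemma}[Condensation]\label{lem:bec}
For $0\le n\le4\bn$,
\[
H_{n,\ell}\ge4\pi\alpha n^2+\frac{\cN_+}{C\lambda}-C\lambda^3 .
\]
\end{lemma}

We shall apply Lemma~\ref{lem:squares} on cubes so small that the kinetic gap dominates. To return to $\Lambda$ we use a crude version of \cite[Theorem 3]{Ju}. Divide $\Lambda$ into $m^3$ equal cubes, and let $P_m$ be the projection onto the functions that are constant on each of them.

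\begin{lemma}\label{lem:grid}
For all $m\ge1$, we have $Q\le Cm^4\big((1-P_m)+(1-P_{m+1})\big)$.
\end{lemma}

\begin{proof}
Let $\pi_m$ be the analogous projection on $L^2(0,1)$. Given $\psi\in L^2(0,1)$, put $\eta=\pi_m\psi-\pi_{m+1}\psi$. This function is constant on each of $m(m+1)$ equal intervals, so $\|\eta\|_\infty\le(m+1)\|\eta\|_2$. Since $m$ and $m+1$ are coprime, $\pi_{m+1}\psi$ is locally constant at every jump of $\pi_m\psi$. Each of these $m-1$ jumps is thus at most $2\|\eta\|_\infty$. As $\pi_1\psi$ is the mean of $\pi_m\psi$, we obtain
\[
\|\pi_m\psi-\pi_1\psi\|_2\le2m(m+1)\big(\|\psi-\pi_m\psi\|_2+\|\psi-\pi_{m+1}\psi\|_2\big).
\]
Hence $1-\pi_1\le Cm^4((1-\pi_m)+(1-\pi_{m+1}))$. Apply this in each coordinate $j=1,2,3$, and use $Q\le\sum_j(1-\pi_1^{(j)})$ and $1-\pi_m^{(j)}\le1-P_m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bec}]
Let $\ell'$ be a length for which $\alpha'=\ao/\ell'$ is small. We apply Lemma~\ref{lem:squares} to $H_{k,\ell'}$ with $K=3<\pi$. Then $\cL$ is empty, $\cN_\cH=\cN_+$ and $\Phi(x)=a_0a_0$. By \eqref{eq:N0} and \eqref{eq:r},
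\[
H_{k,\ell'}\ge4\pi\alpha'k^2+\big(3-8\pi\alpha'k-C(\alpha'k)^2\big)\cN_+-4\pi\alpha'k-C(\alpha'k)^2|\log\alpha'| .
\]
So there is a constant $0<c<1$ such that
\begin{equation}\label{eq:tiny}
H_{k,\ell'}\ge4\pi\alpha'k^2+\cN_+-C|\log\alpha'|\qquad\text{for }k\le k_0:=\lfloor c/\alpha'\rfloor .
\end{equation}

We claim that for \emph{all} $k\ge0$ and $0\le\mu\le c$,
\begin{equation}\label{eq:allk}
H_{k,\ell'}\ge\mu k-\frac{\mu^2}{16\pi\alpha'}+\cN_+-C|\log\alpha'| .
\end{equation}
To see this, split the particles into groups of size $k_0$ and one group of size $k'<k_0$, as in \cite{LY}. Drop the interactions between different groups and apply \eqref{eq:tiny} to each group. For a full group, $4\pi\alpha'k_0^2-C|\log\alpha'|\ge ck_0\ge\mu k_0$ when $\alpha'$ is small. For the last group, $4\pi\alpha'k'^2\ge\mu k'-\mu^2/(16\pi\alpha')$. The operators $\cN_+$ of the groups add up, and \eqref{eq:allk} follows.

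Now let $m$ be an integer with $32\pi\lambda/c\le m^2\le C\lambda$. Divide $\Lambda$ into $m^3$ equal cubes and drop the interactions between different cubes. For each assignment of the particles to the cubes, the energy of the $k$ particles in a given cube is, after rescaling, the quadratic form of $m^2H_{k,\ell/m}$. We apply \eqref{eq:allk} with $\alpha'=m\alpha$, and sum over the cubes and the assignments. This gives
\[
H_{n,\ell}\ge m^2\mu n-\frac{m^4\mu^2}{16\pi\alpha}+m^2\dG(1-P_m)-Cm^5\log\lambda .
\]
With the choice $\mu=8\pi\alpha n/m^2\le c$, we obtain
\[
H_{n,\ell}\ge4\pi\alpha n^2+m^2\dG(1-P_m)-C\lambda^3 .
\]
Average this inequality over two consecutive values of $m$ and apply Lemma~\ref{lem:grid}.
\end{proof}

\section{Proof of Theorem \ref{thm:box}}\label{sec:small}

\noindent{\bf Localization of $\cN_+$.} Let $\theta$ be the continuous function that equals $0$ on $[0,M/2]$, equals $\pi/2$ on $[M,\infty)$, and is affine in between. Set $\chi_1=\cos\theta(\cN_+)$ and $\chi_2=\sin\theta(\cN_+)$. Both commute with $\cK$.

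Let $\Psi_j$ be the component of $\Psi$ in $\{\cN_+=j\}$. Since $\cV$ is non-negative and changes $\cN_+$ by at most two,
\begin{align*}
\sum_{i=1}^2\langle\chi_i\Psi,\cV\chi_i\Psi\rangle-\langle\Psi,\cV\Psi\rangle&=\sum_{|j-k|\le2}\big(\cos(\theta(j)-\theta(k))-1\big)\langle\Psi_j,\cV\Psi_k\rangle\\
&\le\frac C{M^2}\sum_j\langle\Psi_j,\cV\Psi_j\rangle=:\frac C{M^2}\langle\Psi,\cV_{\rm diag}\Psi\rangle .
\end{align*}
The operator $\cV_{\rm diag}$ is obtained from $\cV$ by replacing the pair potential with $\sum_{s=0}^2\Pi_sV_\ell\Pi_s$, where
\[
\Pi_0=P\otimes P,\qquad\Pi_1=P\otimes Q+Q\otimes P,\qquad\Pi_2=1-\Pi_0-\Pi_1 .
\]
From $\|V_\ell^{1/2}(P\otimes1)\|^2\le\|V_\ell\|_1\le C\alpha$ we get $\sum_s\Pi_sV_\ell\Pi_s\le2V_\ell+C\alpha$. Since $\cV_{\rm diag}$ commutes with $\cN_+$, it follows that
\[
\cV_{\rm diag}=\sum_i\chi_i\cV_{\rm diag}\chi_i\le2\sum_i\chi_i\cV\chi_i+C\alpha n^2 .
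\]
Put $\delta_1=\alpha$ and $\delta_2=\lambda^{-16}$. By \eqref{eq:sizes}, we have $CM^{-2}\le\delta_i$ and $CM^{-2}\alpha n^2\le1$. Therefore
\begin{equation}\label{eq:ims}
H_{n,\ell}+1\ge\sum_{i=1}^2\chi_i\big(\cK+(1-\delta_i)\cV\big)\chi_i=\sum_{i=1}^2\chi_i\big((1-\delta_i)H_{n,\ell}+\delta_i\cK\big)\chi_i .
\end{equation}

\medskip
\noindent{\bf Comparison with free bosons.} On the range of $\chi_1$ we use Lemma~\ref{lem:bog}, noting that $\delta_1\le\eps$ and $\delta_1E_n\le C\lambda^2$. On the range of $\chi_2$ we use Lemma~\ref{lem:bec}. There $\cN_+/\lambda\ge\frac12\lambda^{-14}\bn\ge\frac12\lambda^{29}$, which dominates both $\lambda^3$ and $\delta_2\alpha n^2\le C\lambda^{-15}\bn$. Thus the right side of \eqref{eq:ims} is at least $\sum_i\chi_iU^*A_iU\chi_i$, with the following operators on $\cF_+$:
\begin{align*}
A_1&=E_n-C\lambda^2\log\lambda+(1-2\eps)\sum_{p\in\cL}e(p^2)b_p^*b_p+\sum_{p\in\cH}\Big(\frac K4+\alpha p^2\Big)a_p^*a_p,\\
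A_2&=4\pi\alpha n^2+\lambda^{28}+\lambda^{-16}\sum_{p\ne0}p^2a_p^*a_p .
\end{align*}
The map $\Psi\mapsto U\chi_1\Psi\oplus U\chi_2\Psi$ is an isometry. By the min-max principle, each eigenvalue of $H_{n,\ell}+1$ is at least the corresponding eigenvalue of $A_1\oplus A_2$. Hence
\begin{equation}\label{eq:min}
\sF(H_{n,\ell})\ge\min\{\sF(A_1),\sF(A_2)\}-\tau\log2-1 .
\end{equation}

\medskip
\noindent{\bf The two free energies.} For $d=2,3$ and all $s>0$,
\begin{equation}\label{eq:ideal}
\sum_{p\in\pi\N_0^d\setminus\{0\}}e^{-sp^2}\le\sum_{p\in\pi\N_0^d\setminus\{0\}}\big|\log(1-e^{-sp^2})\big|\le Cs^{-d/2}.
\end{equation}
Indeed, the Gaussian sum is at most $Cs^{-d/2}$, and the second bound follows by expanding the logarithm. Since $\tau^{5/2}\le\lambda^3$, this gives
\[
\sF(A_2)\ge4\pi\alpha n^2+\lambda^{28}-C\lambda^{27}\ge E_n\ge E_n+\Theta(\gamma).
\]

We turn to $A_1$. We have $|\log(1-xy)|\le x|\log(1-y)|$ for $x,y\in[0,1)$, and $K/\tau\ge\lambda^{1/3}$. So the modes in $\cH$ contribute at least
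\[
-C\tau e^{-K/(4\tau)}(\tau/\alpha)^{3/2}\ge-C .
\]
For $\frac12\le s\le1$, the inequality $z/(e^z-1)\le e^{-z/2}$ shows that
\[
0\le\partial_s\,\tau\log\big(1-e^{-se(p^2)/\tau}\big)\le2\tau e^{-p^2/(4\tau)} .
\]
By \eqref{eq:ideal}, replacing $1-2\eps$ by $1$ therefore costs at most $C\eps\tau^{5/2}\le C\lambda^2$. Extending the sum from $\cL$ to all $p\ne0$ only adds negative terms, so
\[
\sF(A_1)\ge E_n+\tau\sum_{p\ne0}\log\big(1-e^{-e(p^2)/\tau}\big)-C\lambda^2\log\lambda .
\]
The summand increases with $|p|$. If no component of $p$ vanishes, it is at least its average over the cube $p-[0,\pi]^3$, and these terms add up to at least $\Theta(\gamma)$. By \eqref{eq:ideal} with $d=2$, the momenta in the three coordinate planes contribute at least $-C\tau^2\ge-C\lambda^{7/3}$.

Thus both $\sF(A_1)$ and $\sF(A_2)$ are at least $E_n+\Theta(\gamma)-C\lambda^{7/3}$. Since $E_n+\Theta(\gamma)=4\pi\alpha n^2+\phi(\gamma)$, the theorem follows from \eqref{eq:min}. \qed

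\section{Proof of Theorem \ref{thm:main}}\label{sec:thermo}

Since $f(\rho,0)\ge f(\rho,T)$, the case $T=0$ follows by letting $T\to0$. Assume then that $T>0$. As in \cite{HHNST}, we introduce the chemical potential $\bar\gamma=8\pi\alpha\bn=8\pi\lambda$. Put
\[
z_n=e^{\bar\gamma n/\tau}\tr e^{-H_{n,\ell}/\tau},\qquad\Xi=\sum_{n\ge0}z_n .
\]
Take $L/\ell\in\N$ and divide $\Lambda_L$ into $B=(L/\ell)^3$ cubes of side $\ell$. Imposing Neumann conditions on their faces and dropping the interactions between them lowers every eigenvalue of $H_N$. Hence
\[
\tr e^{-H_N/T}\le e^{-\bar\gamma N/\tau}\sum_{n_1+\dots+n_B=N}z_{n_1}\cdots z_{n_B}\le e^{-\bar\gamma N/\tau}\,\Xi^B .
\]
In the thermodynamic limit this becomes
\begin{equation}\label{eq:gc}
\ell^5f(\rho,T)\ge8\pi\alpha\bn^2-\tau\log\Xi .
\end{equation}

Differentiation under the integral gives $0\le\Theta'(\gamma)\le\int_{\R^3}(e^{p^2/\tau}-1)^{-1}\dd p=C\tau^{3/2}$. Thus $|\phi'|\le C\lambda^2$ on $[0,32\pi\lambda]$, and for $n\le4\bn$,
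\[
|\phi(8\pi\alpha n)-\phi(\bar\gamma)|\le C\lambda^2\alpha|n-\bn|\le2\pi\alpha(n-\bn)^2+C\alpha\lambda^4 .
\]
Together with Theorem~\ref{thm:box}, this yields
\begin{equation}\label{eq:zn}
-\tau\log z_n\ge2\pi\alpha(n-\bn)^2-4\pi\alpha\bn^2+\phi(\bar\gamma)-C\lambda^{7/3}\qquad(n\le4\bn).
\end{equation}
For $n_*=\lceil3\bn\rceil$, the right side is at least $4\pi\lambda\bn-C\lambda^3\ge\tau\log2$. So $z_{n_*}\le1/2$.

Next, $L^2_s(\Lambda^{n+n'})$ is a subspace of $L^2_s(\Lambda^n)\otimes L^2_s(\Lambda^{n'})$, and on it $H_{n+n',\ell}\ge H_{n,\ell}\otimes1+1\otimes H_{n',\ell}$. By the min-max principle, $z_{n+n'}\le z_nz_{n'}$. Consequently
\[
\Xi\le\sum_{j\ge0}z_{n_*}^j\sum_{n<n_*}z_n\le2n_*\max_{n<n_*}z_n .
\]
We insert this and \eqref{eq:zn} into \eqref{eq:gc}. Since $\tau\log(2n_*)\le C\lambda^{7/3}$, we obtain
\[
\ell^5f(\rho,T)\ge4\pi\alpha\bn^2+\phi(8\pi\lambda)-C\lambda^{7/3}.
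\]

It remains to divide by $\ell^5$. By \eqref{eq:par},
\[
\frac{\alpha\bn^2}{\ell^5}=\ao\rho^2,\qquad\frac{2\sqrt2}{15\pi^2}\frac{(8\pi\lambda)^{5/2}}{\ell^5}=4\pi\frac{128}{15\sqrt\pi}(\rho\ao)^{5/2},\qquad\frac{\lambda^{7/3}}{\ell^5}=(\rho\ao)^{5/2}(\rho\ao^3)^\nu .
\]
The substitution $p\mapsto\sqrt\tau\,p$ turns $\ell^{-5}\Theta(8\pi\lambda)$ into the thermal term of \eqref{eq:main}. This proves Theorem~\ref{thm:main}. \qed

\end{document}
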